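# The Ricci potential and the second variation of Perelman's entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Tian and Zhu on the sign and the kernel of the second variation of Perelman's entropy on Kähler metrics. It treats Kähler–Ricci solitons with a fixed complex structure and Kähler–Einstein metrics with varying complex structures. Both the sign and the kernel are read off from one function, the first variation of the Ricci potential.

## 0. Introduction

The purpose of this note is to simplify the proof of the stability theorem in [TZ2]. Let $M$ be a compact connected complex manifold of dimension $n$ with $c_1(M)>0$. A Kähler form $\omega\in2\pi c_1(M)$ has a Ricci potential $u$, defined by
$$\operatorname{Ric}(\omega)+\sqrt{-1}\,\partial\bar\partial u=\omega. \tag{0.1}$$
The metric is a Kähler–Ricci soliton if the gradient of $u$ is holomorphic, and is Kähler–Einstein if $u$ is constant. Tian and Zhu showed that at a soliton the second variation of Perelman's entropy is non-positive on Kähler metrics in $2\pi c_1(M)$. At a Kähler–Einstein metric they also let the complex structure vary. They described the kernel by the space $\eta(M)$ of holomorphic vector fields and by $H^1(M,\Theta)$, where $\Theta$ is the holomorphic tangent sheaf.

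The determinations of this kernel known to us [TZ2, HM, TZZ] start from harmonic representatives of $H^1(M,\Theta)$. One proves by Weitzenböck-type identities that these give symmetric, divergence-free tensors, and then computes the second variation on them. We need neither step, and we use no formula for the linearized Ricci tensor. A Taylor expansion bounds the second variation by $-\int\dot u^2$. Diffeomorphism invariance shows that a variation with $(\Delta+1)\dot u=0$ is in the kernel. By the Fredholm alternative, this equation can always be arranged by adding a Kähler potential. The same Taylor expansion settles the soliton case.

Section 1 contains the upper bound for the second variation. Section 2 applies it to solitons, and Section 3 to varying complex structures. The last two sections are independent of each other.

## 1. An upper bound for the second variation of $\lambda(g)$

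Let $dV_g$ be the Riemannian measure, scaled by a fixed constant so that Kähler metrics in $2\pi c_1(M)$ have volume one. Perelman's functional and entropy [Pe] are
$$W(g,f)=\int_M\Big[\tfrac12\big(R+|Df|^2\big)+f\Big]e^{-f}dV_g,\qquad \lambda(g)=\inf\Big\{W(g,f):\int_Me^{-f}dV_g=1\Big\}.$$
We recall the standard facts needed to define the second variation (see [SW, Lemma 2.2 and Section 3]). Near a soliton $\operatorname{Ric}(g)+D^2f=g$, the minimizer $f_g$ is unique and depends smoothly on $g$. At the soliton it is the normalized potential $f$. Moreover $\delta\lambda(h)=-(h,S(g))$, where
$$S(g)=\operatorname{Ric}(g)-g+D^2f_g,\qquad (h,k)=\tfrac12\int_M\langle h,k\rangle e^{-f_g}dV_g .$$
At a soliton $S(g)=0$, so
$$\delta^2\lambda(h,k)=(h,Lk),\qquad L=-\delta S. \tag{1.1}$$
This is the second variation operator $L$ of [TZ2]. It is symmetric because it represents a Hessian. Let $\mathcal G$ be the space of Lie derivatives $\mathcal L_Yg$ along real vector fields $Y$.

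**Lemma 1.1.** *The operator $L$ vanishes on $\mathcal G$. If $Lh\in\mathcal G$, then $Lh=0$.*

*Proof.* The tensor $S$ vanishes at every pull-back of the soliton, which gives the first claim. If $Lh\in\mathcal G$, then $(Lh,Lh)=(h,L(Lh))=0$. ∎

Now let $(g,J)$ be Kähler, with $\omega=g(J\cdot,\cdot)=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j\in2\pi c_1(M)$. For a complex function $\chi$ and a real function $\psi$, put
$$\Delta\chi=g^{i\bar j}\chi_{i\bar j},\qquad \nabla\chi=g^{i\bar j}\chi_{\bar j}\partial_i,\qquad h_\psi=(\sqrt{-1}\,\partial\bar\partial\psi)(\cdot,J\cdot).$$
Normalize $u$ so that $dm=e^{-u}dV_g$ has mass one. Then $f_g=u$ at a soliton. By (0.1), a Kähler form $\omega'=\omega+\sqrt{-1}\partial\bar\partial\psi$ has
$$dm'=\frac{e^{-\psi}dm}{\int_Me^{-\psi}dm},\qquad u'=u+\psi+\log\frac{\omega'^n}{\omega^n}+\log\int_Me^{-\psi}dm. \tag{1.2}$$

Let $\operatorname{div}$ be the divergence with respect to $dm$, and set
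$$A\chi=\operatorname{div}\nabla\chi+\chi .$$
This operator is elliptic and self-adjoint on $L^2(dm)$. Let $C_0$ be the space of smooth complex functions with $\int\chi\,dm=0$. Since $\int A\chi\,dm=\int\chi\,dm$, the space $C_0$ is $A$-invariant and contains $\ker A$. The next lemma is classical [Ma, Fu], and we include its proof.

**Lemma 1.2.** *We have $A\le0$ on $C_0$. The map $\nabla$ is an isomorphism from $\ker A$ to $\eta(M)$, with inverse $v\mapsto\theta_v=-\operatorname{div}v$. Moreover,*
$$h_{\theta_v+\bar\theta_v}=\mathcal L_{v+\bar v}\,g. \tag{1.3}$$

*Proof.* In a holomorphic chart, $dm$ is $e^{-\phi}$ times Lebesgue measure, and (0.1) says $\phi_{i\bar j}=g_{i\bar j}$. For a $(1,0)$-field $V$, differentiating $\operatorname{div}V=\partial_iV^i-\phi_iV^i$ gives
$$\partial_{\bar j}\operatorname{div}V+g_{i\bar j}V^i=e^{\phi}\partial_i\big(e^{-\phi}\partial_{\bar j}V^i\big). \tag{1.4}$$
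If $V=v$ is holomorphic, this says $v=\nabla\theta_v$, and hence $A\theta_v=0$.

If $V=\nabla\chi$ with $A\chi=a\chi$, the left side of (1.4) is $a\chi_{\bar j}$. Multiply by $\overline{V^j}$ and integrate by parts. Since the Hessian of $\chi$ is symmetric,
$$a\int_M|V|^2dm=-\int_M\partial_{\bar j}V^i\,\overline{\partial_{\bar i}V^j}\,dm=-\int_M|\bar\partial V|^2dm.$$
So $a\le0$ unless $\chi$ is constant, and $V$ is holomorphic if $a=0$. On $\ker A$ we have $\chi=-\operatorname{div}\nabla\chi$, so the two maps are mutually inverse. Finally, (1.3) follows from Cartan's formula, because $i_v\omega=\sqrt{-1}\bar\partial\theta_v$ and $v+\bar v$ preserves $J$. ∎

A *Kähler family* will mean a smooth family $(g_t,J_t)$, $0\le t\le\epsilon$, of Kähler structures with $[\omega_t]=2\pi c_1(M)$. A dot denotes the derivative at $t=0$. The trace of (0.1) is $\Delta_tu_t=n-\frac12R_t$, so $u_t$ is smooth in $t$.

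**Proposition 1.1.** *Let $(g_t,J_t)$ be a Kähler family starting at a soliton, and let $h=\dot g$. Let $\theta_t$ be a smooth family of complex functions with $\theta_0=u_0$, such that*
$$\int_Me^{-\theta_t}dV_{g_t}\quad\text{and}\quad\int_M\theta_t\,dm_t$$
*are independent of $t$. Then the integral below is real, and*
$$(h,Lh)\le-\int_M(\dot u-\dot\theta)^2dm_0. \tag{1.5}$$

*Proof.* We use $u_t$ as a test function. Since $\frac12(R+|Du|^2)=n-\operatorname{div}\nabla u$,
$$\lambda(g_t)\le W(g_t,u_t)=n+\int_Mu_t\,dm_t,$$
with equality at $t=0$. Put $z_t=u_t-\theta_t=O(t)$. The two hypotheses give $\int e^{z_t}dm_t=1$ and $W(g_t,u_t)-\lambda(g_0)=\int z_t\,dm_t$. In particular the last integral is real, and
$$\lambda(g_t)-\lambda(g_0)\le\int_Mz_t\,dm_t=-\int_M(e^{z_t}-1-z_t)\,dm_t=-\frac{t^2}2\int_M\dot z^2dm_0+O(t^3).$$
As $g_0$ is a critical point, the left side is $\frac{t^2}2(h,Lh)+O(t^3)$. ∎

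## 2. The case of a fixed complex structure

Let $g$ be a Kähler–Ricci soliton, with holomorphic field $X=\nabla u$. When $J$ is fixed, the $\partial\bar\partial$-lemma shows that the velocity of a Kähler family is $h_\psi$ for some real $\psi\in C_0$. The operator $A$ and its complex conjugate are
$$A=\Delta+1-\bar X,\qquad \bar A=\Delta+1-X.$$

**Proposition 2.1** ([TZ2, Proposition 2.1]). *For real $\psi\in C_0$ we have $(h_\psi,Lh_\psi)\le0$. Equality holds exactly when $\psi=\theta_v+\bar\theta_v$ for some $v\in\eta(M)$, and then $Lh_\psi=0$.*

*Proof.* Take $\omega_t=\omega+t\sqrt{-1}\partial\bar\partial\psi$ and $\theta_t=u+tX\psi$. Since $X$ is holomorphic, $X=\nabla_t\theta_t$. Integration by parts then gives
$$\frac d{dt}\int_Me^{-\theta_t}dV_{g_t}=\int_M(\Delta_t\psi-X\psi)e^{-\theta_t}dV_{g_t}=0 .$$
By Lemma 1.2, $\theta_X=u-c$ for a constant $c$, which is $\int u\,dm$. So (1.2) gives
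$$\operatorname{div}_tX=\operatorname{div}X-tX\psi=c-\theta_t, \tag{2.1}$$
and therefore $\int\theta_t\,dm_t=c$. Thus Proposition 1.1 applies. By (1.2), $\dot u-\dot\theta=\Delta\psi+\psi-X\psi=\bar A\psi$. Since $\psi$ is real, we obtain
$$(h_\psi,Lh_\psi)\le-\int_M\bar A\psi\;\overline{A\psi}\,dm. \tag{2.2}$$

By (1.3) with $v=\sqrt{-1}X$, the real field $\sqrt{-1}(X-\bar X)$ preserves $g$ as well as $J$. Hence it commutes with $A$. As $A-\bar A=X-\bar X$, the operators $A$ and $\bar A$ commute. Expand $\psi=\sum\psi_k$ in orthogonal joint eigenfunctions in $C_0$. Their eigenvalues $a_k,b_k$ are non-positive by Lemma 1.2, so the right side of (2.2) is
$$-\sum_k a_kb_k\|\psi_k\|^2\le0 .$$

If $(h_\psi,Lh_\psi)=0$, each $\psi_k$ lies in $\ker A$ or in $\ker\bar A$. Then $\psi=\theta_{v_1}+\bar\theta_{v_2}$ with $v_1,v_2\in\eta(M)$. Taking real parts gives $\psi=\theta_v+\bar\theta_v$ with $v=\frac12(v_1+v_2)$. Conversely, such a $\psi$ has $Lh_\psi=0$ by (1.3) and Lemma 1.1. ∎

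**Remark 2.1.** The same expansion gives the exact formula (2.3) of [TZ2], although we do not need it. Let $B=A\bar A$ and $P=A+\bar A-1$. These are real operators, and $P\le-1$ on $C_0$. Let $w_t$ be a smooth family of real functions with $w_0=0$ and $\int e^{-w_t}dm_t=1$. Its velocity $\dot w$ can be any real element of $C_0$. Integration by parts gives
$$W(g_t,u_t+w_t)=n+\int_M\big(A_tu_t+\tfrac12|Dw_t|^2+w_t\big)e^{-w_t}dm_t .$$
By (2.1), $A_tu_t=c+A_tz_t$, where $z_t=u_t-\theta_t$. Up to $O(t^3)$,
$$\int_M(A_tz_t)e^{-w_t}dm_t=\int_Mz_t\,dm_t-t^2\!\int_M\dot w\,B\psi\,dm,\qquad \int_Mw_te^{-w_t}dm_t=-\frac{t^2}2\int_M\dot w^2dm .$$
Hence
$$W(g_t,u_t+w_t)=\lambda(g)-\frac{t^2}2\int_M\big(\psi B\psi+2\dot wB\psi+\dot wP\dot w\big)dm+O(t^3).$$
The minimizers $f_{g_t}$ give one such family, and it must minimize the coefficient of $t^2$. So it has $\dot w=-P^{-1}B\psi$. Since $B-P=(A-1)(\bar A-1)$,
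$$(h_\psi,Lh_\psi)=\int_M\psi\,P^{-1}(A-1)(\bar A-1)A\bar A\,\psi\;dm .$$

## 3. The case of varying complex structures

Now let $(g,J)$ be Kähler–Einstein, so that $u=f_g=0$ and $A=\Delta+1$. As in [TZ2], set
$$\mathcal W=\{\dot g:\ (g_t,J_t)\text{ is a Kähler family starting at }(g,J)\}.$$
Since $A$ is real, $\eta(M)=\eta_{\mathbb R}\oplus\sqrt{-1}\,\eta_{\mathbb R}$, where $\eta_{\mathbb R}$ consists of the fields $v$ with $\theta_v$ real. By (1.3), the second summand corresponds to the Killing fields.

Let $\mathcal Z$ be the space of infinitesimal deformations of $J$. These are the real endomorphisms $I$ with $IJ=-JI$ whose restriction to $T^{0,1}M$ is a $\bar\partial$-closed $T^{1,0}M$-valued form. The velocity of any curve of complex structures starting at $J$ lies in $\mathcal Z$. The exact forms correspond to $\mathcal B=\{\mathcal L_YJ\}$, so $\mathcal Z/\mathcal B=H^1(M,\Theta)$ [Kod].

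Fix any complement $\mathcal H$ of $\mathcal B$ in $\mathcal Z$. Lemma 3.1 below shows that $h=\dot g$ determines $I(h)=\dot J$. Pulling back by a flow, we can therefore move any $h\in\mathcal W$ into the slice
$$\mathcal S=\{h\in\mathcal W: I(h)\in\mathcal H\}.$$
The gauge used in [TZ2] is the one in which $\mathcal H$ is the orthogonal complement of $\mathcal B$.

**Theorem 3.1** ([TZ2, Theorem 3.1]). *For every $h\in\mathcal W$,*
$$\delta^2\lambda(h,h)=(h,Lh)\le0,$$
*with equality if and only if $Lh=0$. Moreover,*
$$\ker(L|_{\mathcal S})\cong\eta_{\mathbb R}\oplus H^1(M,\Theta),\qquad \ker(L|_{\mathcal W})/\mathcal G\cong H^1(M,\Theta). \tag{3.1}$$
*The summand $\eta_{\mathbb R}$ corresponds to the tensors $h_{\theta_v+\bar\theta_v}$, $v\in\eta(M)$. The maps to $H^1(M,\Theta)$ send $h$ to the class of $I(h)$.*

**Remark 3.1.** In [TZ2] the kernel is written as $\eta(M)+H^1(M,\Theta)$. In the proof there, the kernel is taken in the slice, and $v\in\eta(M)$ contributes $h_{\theta_v+\bar\theta_v}$. This tensor vanishes for Killing fields, so $\eta(M)$ must be counted modulo those, as in (3.1). On $\mathbb{CP}^1$, for example, $\ker(L|_{\mathcal S})$ has real dimension $3$, while $\eta(M)$ has real dimension $6$.

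The first lemma describes $\mathcal W$ and does not involve the entropy. We use two textbook theorems.

* *Kodaira–Akizuki–Nakano* [GH]: $H^q(M,\Omega^p\otimes F)=0$ if $F$ is a positive line bundle and $p+q>n$. As $\Theta=\Omega^{n-1}\otimes K_M^{-1}$, this gives $H^2(M,\Theta)=0$.
* *Kodaira–Nirenberg–Spencer* [KNS]: if $H^2(M,\Theta)=0$, every class in $H^1(M,\Theta)$ is the class of $\dot J$ for a smooth curve $J_t$ of complex structures with $J_0=J$.

They serve only to produce curves $J_t$. Since $\mathcal W$ is defined by curves, any proof of surjectivity onto $H^1(M,\Theta)$ has to produce them.

**Lemma 3.1.** *The set $\mathcal W$ is a vector space, and $I:\mathcal W\to\mathcal Z$, $\dot g\mapsto\dot J$, is a well-defined linear surjection. Its kernel consists of the tensors $h_\psi$.*

*Proof.* Let $\mathcal W'$ be the vector space of symmetric tensors of the form
$$h=\alpha(\cdot,J\cdot)+\omega(\cdot,I\cdot),\qquad \alpha\text{ an exact real 2-form},\quad I\in\mathcal Z.$$
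Differentiating $g_t=\omega_t(\cdot,J_t\cdot)$ shows that $\mathcal W\subset\mathcal W'$.

Suppose $h=0$. Since $\omega(\cdot,I\cdot)$ has no $(1,1)$-part, $\alpha=\beta+\bar\beta$ with $\beta$ of type $(2,0)$. If $n=1$, then $\beta=0$. If $n\ge2$, Stokes' theorem gives $0=\int\alpha^2\wedge\omega^{n-2}=2\int\beta\wedge\bar\beta\wedge\omega^{n-2}$, so again $\beta=0$. Hence $I=0$. Thus $h\mapsto I$ is well defined and linear on $\mathcal W'$. If $I=0$, the symmetry of $h$ makes $\alpha$ of type $(1,1)$, and $h=h_\psi$ by the $\partial\bar\partial$-lemma.

Given $I\in\mathcal Z$, the two theorems above and a pull-back by a flow give a curve $J_t$ with $\dot J=I$. The volume form $dV_g$ is a Hermitian metric on the anticanonical bundle of $J_t$. Its curvature form $\omega_t\in2\pi c_1(M)$ equals $\omega$ at $t=0$, so it is Kähler for small $t$. Hence $\mathcal W$ maps onto $\mathcal Z$. Adding $t\sqrt{-1}\partial_t\bar\partial_t\psi$ to the forms of any Kähler family adds $h_\psi$ to its velocity. Therefore $\mathcal W=\mathcal W'$. ∎

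**Lemma 3.2.** *For a Kähler family starting at $(g,J)$ with velocity $h$,*
$$(h,Lh)\le-\int_M\dot u^2\,dV_g. \tag{3.2}$$
*If $A\dot u=0$, then $Lh=0$.*

*Proof.* The inequality is Proposition 1.1 with $\theta_t=0$. By (0.1),
$$S(g_t)=-(\sqrt{-1}\,\partial_t\bar\partial_tu_t)(\cdot,J_t\cdot)+D_t^2f_{g_t}.$$
Both $u_t$ and $f_{g_t}$ vanish at $t=0$, so the operators acting on them need not be differentiated. Thus (1.1) gives
$$Lh=h_{\dot u}-D^2\dot f .$$
Every Hessian lies in $\mathcal G$. If $A\dot u=0$, then $h_{\dot u}\in\mathcal G$ too, by (1.3) with $v=\frac12\nabla\dot u$. Lemma 1.1 then gives $Lh=0$. ∎

*Proof of Theorem 3.1.* By (3.2), $(h,Lh)\le0$. Equality forces $\dot u=0$, and hence $Lh=0$ by Lemma 3.2.

For the kernel, we show that the sequence
$$0\longrightarrow\eta_{\mathbb R}\xrightarrow{\ v\,\mapsto\,h_{2\theta_v}\ }\ker(L|_{\mathcal W})\xrightarrow{\ I\ }\mathcal Z\longrightarrow0 \tag{3.3}$$
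is exact. Given $I\in\mathcal Z$, choose any Kähler family with $\dot J=I$. Differentiating $\int(e^{-u_t}-1)dV_{g_t}=0$ gives $\dot u\in C_0$. By the Fredholm alternative there is a real $\psi\in C_0$ with
$$\dot u+A\psi\in\ker A .$$
Add $t\sqrt{-1}\partial_t\bar\partial_t\psi$ to $\omega_t$. This leaves $\dot J$ unchanged, and by (1.2) it replaces $\dot u$ with $\dot u+A\psi$. By Lemma 3.2 the new velocity lies in $\ker L$. So (3.3) is exact on the right.

If $I(h)=0$, then $h=h_\psi$ for a unique real $\psi\in C_0$. The family $\omega+t\sqrt{-1}\partial\bar\partial\psi$ has $\dot u=A\psi$. By Lemma 3.2, $Lh_\psi=0$ if and only if $A\psi=0$. By Lemma 1.2, this means that $\psi=2\theta_v$ for a unique $v\in\eta_{\mathbb R}$. So (3.3) is exact.

Restricting (3.3) to the preimage of $\mathcal H\cong H^1(M,\Theta)$ and splitting it gives the first isomorphism in (3.1). Finally, $\mathcal G$ lies in $\ker(L|_{\mathcal W})$, maps onto $\mathcal B$, and contains the image of $\eta_{\mathbb R}$ by (1.3). So $\mathcal G$ is the preimage of $\mathcal B$ in (3.3), which gives the second isomorphism. ∎

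**Notes.** Proposition 2.1, the formula in Remark 2.1 and Theorem 3.1 are results of Tian and Zhu. They also observed that the sign in Theorem 3.1 follows from a constant test function [TZ2, Remark 3.2]. Their description of the kernel rests on the work of Koiso [Koi].

The comparison of $\lambda$ with $\int ue^{-u}dV_g$ appears in He [He], and Fong [Fo] used it to reprove the sign in Proposition 2.1. The Hessian of this functional, which is the right side of (2.2), was computed by Fong [Fo], Pali [Pa2] and Nakamura [Na]. The proofs in [Fo, Pa2] linearize the gradient of the functional and then factor a fourth-order operator by commutation identities. Proposition 1.1 replaces that computation.

The two conserved integrals in Section 2 go back to [TZ1, TZZZ]. In [He] they are combined with the convexity of the exponential for invariant metrics, where $\theta_t$ is real. What we add is that the Taylor expansion still works when $\theta_t$ is complex.

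Lemma 1.1 is the usual consequence of diffeomorphism invariance. Solving for a Kähler potential modulo holomorphy potentials is a standard step in deforming canonical metrics (cf. [LS]). We have not seen the two combined, as in Section 3, to find the kernel of $L$. For solitons with varying complex structures the second variation has no sign in general. That case is studied in [HM, Pa1, TZZ].
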